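# Constraints on cosmic-ray boosted dark matter with self-scattering in the halo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on cosmic-ray boosted dark matter assume that a boosted particle crosses the Galactic halo freely. This fails for a dark gauge coupling of order one and an MeV-scale vector mediator. Boosted particles then scatter on halo particles and start a cascade, which turns a few GeV particles into many softer ones. We derive the cascade equation and a closed-form lower bound on the resulting flux, valid for the secluded dark photon, $U(1)_{B-L}$ and $U(1)_{L_e-L_\mu}$ models. For a 2 MeV mediator, the XENONnT and LZ limits on the dark matter–electron cross section become stronger by factors of at least 13, 27 and 42 at dark matter masses of 1 keV, 100 eV and 10 eV. For a 7 MeV mediator, the leading Super-Kamiokande limit improves by factors of at least 1.8 at 100 eV and 2.9 at 10 eV. When the halo is opaque, the flux no longer depends on the dark matter density or on the size of the source region.

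## 1 Introduction

Halo dark matter (DM) lighter than an MeV deposits too little energy to be seen in large detectors. Collisions with cosmic rays give it a fast component that can be detected [1, 2]. The resulting limits on cosmic-ray boosted DM (CRBDM) depend strongly on the energy dependence of the cross section [3–5].

Guha and Park [6] derived such limits from XENONnT data [7] for three $U(1)'$ models, with the dark gauge coupling fixed to $g_\chi=1$. Later work has refined the Earth attenuation [8] and added PandaX-4T [9], silicon detectors [10] and IceCube [11]. The most recent xenon analysis uses LZ data and improves on XENONnT by about a factor of two for a heavy vector mediator [12]. For mediators of several MeV, the leading limits come from the supernova relic neutrino sample of Super-Kamiokande (Super-K) [4, 5, 12].

In these analyses the flux is the production rate multiplied by the DM column. But a mediator that couples DM to electrons also couples DM to itself, and the self-scattering cross section grows with energy. For $g_\chi=1$ and a 2 MeV mediator, one kiloparsec of halo is opaque above about 200 keV. Each collision shares the energy between two DM particles, and both continue towards the Earth. Since a detector counts particles, opacity can raise the signal. We calculate this effect here.

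Self-interactions have entered the boosted DM literature in other ways: through solar capture [13], their effect on density spikes around blazars [14], and dark radiation from the boosted particle [15]. The closest physical analogue is the cascade of self-interacting neutrinos on the relic neutrino background [16]. The equation we obtain is a linear fragmentation equation, which Ziff and McGrady solved for a flat kernel [17]. To our knowledge, the halo cascade has not been included in CRBDM limits.

Sections 2 and 3 give the cosmic-ray spectrum and the models. Section 4 derives the flux, Section 5 presents the constraints, and Section 6 concludes. The appendices contain the self-scattering amplitude, the proof of the flux bound and the numerical inputs. All integrals were evaluated by hand.

## 2 Cosmic Rays

We use the same local electron spectrum [18] as Refs. [5, 6, 12]. With $E$ in GeV and $J$ in $({\rm m^2\,s\,sr\,GeV})^{-1}$, it is

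$$
J(E)=\begin{cases}10^3\left(2.647E^{1.364}+3.649E^{2.792}+8.47\times10^{-9}E^{12.061}\right)^{-1},&E<6.88,\\[2pt] 995.7\,E^{-3.505}+4.423\,E^{-2.62},&E\ge 6.88 .\end{cases}\tag{2.1}
$$

We keep only electrons below 1 TeV as sources of the cascade. Other sources can only add to its flux. Electrons also dominate the conventional flux at the DM masses considered here [6].

## 3 Models

### 3.1 Benchmark models

The DM is a Dirac fermion $\chi$ coupled to a massive vector boson,

$$
\mathcal L\supset -A'_\mu\left(g_\chi\bar\chi\gamma^\mu\chi+g_e\bar e\gamma^\mu e\right).\tag{3.1}
$$

The coupling $g_e$ is $e\varepsilon\cos\theta_W$ for the secluded dark photon, and the gauge coupling for $U(1)_{B-L}$ and $U(1)_{L_e-L_\mu}$. We take $m_\chi\ll m_e$, $g_e\ll g_\chi$, and equal numbers of $\chi$ and $\bar\chi$ in the halo. We define

$$
G=\frac{g_eg_\chi}{m_{A'}^2},\qquad \bar\sigma_{\chi e}=\frac{G^2m_\chi^2}{\pi},\qquad \kappa=\frac{5g_\chi^4}{8\pi m_{A'}^4},\qquad T_*=\frac{m_{A'}^2}{2m_\chi}.\tag{3.2}
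$$

As in Refs. [5, 12], sources and DM are uniform out to $D_{\rm eff}=1$ kpc, with $\rho_\chi=0.3~{\rm GeV/cm^3}$. The mass column is then

$$
X=\rho_\chi D_{\rm eff}=1.65\times10^{-3}~{\rm g/cm^2}=3.60\times10^{-7}~{\rm GeV^3}.
$$

Numerical results use $g_\chi=1$, the benchmark of Refs. [6, 12].

### 3.2 Existing constraints on the model parameters

At halo velocities, $\sigma_{\chi\chi}=g_\chi^4m_\chi^2/(8\pi m_{A'}^4)$ and $\sigma_{\chi\bar\chi}=14\sigma_{\chi\chi}$. Their average gives

$$
\frac{\sigma_{\rm self}}{m_\chi}=\frac32\kappa m_\chi=4.1~\frac{\rm cm^2}{\rm g}\left(\frac{m_\chi}{\rm keV}\right)\left(\frac{2~{\rm MeV}}{m_{A'}/g_\chi}\right)^4 .\tag{3.3}
$$

All our benchmarks satisfy the cluster bound of about $1~{\rm cm^2/g}$ [19], except $m_\chi=1$ keV with $m_{A'}=2$ MeV. Fermions lighter than about 100 eV conflict with phase-space bounds [20]. We include 10 eV for comparison with Refs. [6, 9].

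Fixed-target searches [21], stellar cooling and cosmology give stronger constraints than CRBDM in this mass range, each under its own assumptions. This remains true of our limits. Our comparisons are with other CRBDM limits.

## 4 Boosted Dark Matter Flux

### 4.1 Primary flux

Let $T$ be the DM kinetic energy. For $E\gg m_e$, the DM–electron cross section of Refs. [3, 6] gives the production rate per unit column and solid angle,

$$
S(T)=\frac{G^2}{2\pi}\int_{T_m>T} dE\,J(E)\,\frac{1-T/T_m+T^2/(2E^2)}{(1+T/T_*)^2}.\tag{4.1}
$$

Here $T_m=zE$ is the maximum energy transfer, with $z=E/(E+m_e^2/2m_\chi)$.

The conventional, optically thin spectrum is $XS(T)$. We write $S_0=\int S\,dT$ for the number injected and $S_1=\int TS\,dT$ for the energy injected.

### 4.2 Cascade in the halo

A particle with $T\gg m_\chi$ that strikes a halo particle produces two particles with energies $xT$ and $(1-x)T$. Their angles are at most of order $\sqrt{2m_\chi/xT}$ and $\sqrt{2m_\chi/(1-x)T}$, so the cascade follows the line of sight. We neglect corrections of order $m_\chi/T$, which are below 1% at the energies we use.

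The number of outgoing particles per unit column is $\kappa T\,b(x,T)\,dx$, where the tree-level kernel $b$ is given in Appendix A. The spectrum $\phi=d\Phi/dT$ therefore obeys

$$
\frac{\partial\phi(T)}{\partial X}=S(T)-\frac{\kappa T}{2}\phi(T)\int_0^1 b(x,T)\,dx+\kappa\int_T^\infty dT'\,b(T/T',T')\,\phi(T'),\tag{4.2}
$$

with $\phi=0$ at $X=0$. In the contact limit $T\ll T_*$, the kernel becomes

$$
b_0(x)=\tfrac{12}{5}(1-x+x^2),\qquad \int_0^1b_0\,dx=2,\qquad\int_0^1xb_0\,dx=1 .\tag{4.3}
$$

The optical depth is then $T/T_c$, where

$$
T_c=\frac1{\kappa X}=13.9~{\rm keV}\left(\frac{m_{A'}/g_\chi}{\rm MeV}\right)^4\frac{1~{\rm kpc}}{D_{\rm eff}} .\tag{4.4}
$$

Three exact results follow for the contact kernel.

**Sum rule.** Energy is conserved, so $\int T\phi\,dT=S_1X$. Each collision adds one particle, and collisions occur at the rate $\kappa T$. Hence $d\Phi/dX=S_0+\kappa S_1X$, and the total flux is

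$$
\Phi=S_0X\left(1+\frac{S_1/S_0}{2T_c}\right).\tag{4.5}
$$

The mean primary energy $S_1/S_0$ is of order a GeV, so the second term can be very large.

**Equilibrium spectrum.** The energy that flows down through the level $T$, per unit column, is

$$
\mathcal J(T)=\kappa T^2\int_T^\infty dT'\,\phi(T')\left(\tfrac65-\tfrac45x+\tfrac35x^2\right),\qquad x=T/T'.\tag{4.6}
$$

Between $T_c$ and the injection energies, a stationary solution has $\mathcal J=S_1$. Inserting $\phi\propto T^{-3}$ gives

$$
\phi(T)=\frac{60}{29}\,\frac{S_1}{\kappa T^3}.\tag{4.7}
$$

This contains neither $\rho_\chi$ nor $D_{\rm eff}$. The corresponding event rate is proportional to $G^4/\kappa\propto g_e^4/m_{A'}^4$, so it is also independent of $g_\chi$.

**Upper bound.** The bracket in Eq. (4.6) is at least $14/15$. Also $\mathcal J\le S_1$, because the energy stored above $T$ grows with $X$. Therefore

$$
\Phi(>T)\le\frac{15}{14}\,\frac{S_1}{\kappa T^2}.\tag{4.8}
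$$

The cascade thus depletes the flux when $T^2\gg T_c\,S_1/S_0$. At $g_\chi=1$, the thin formula overstates the signal of a high-threshold detector if the mediator is light enough.

### 4.3 Lower bound on the flux

Many primaries have $T\sim T_*$, where the propagators and the $s$-channel resonance matter. The following bound holds for the full kernel. Define

$$
f(y)=\frac{1-(1+y)e^{-y}}{y^2},\qquad \eta(T)=\left(1-\frac{116\,T_c}{T_*}\right)^2\left(1-\frac{2400\,T^2}{T_*^2}\right).\tag{4.9}
$$

For $116\,T_c<T_*$ and $2400\,T^2<T_*^2$, the solution of Eq. (4.2) satisfies

$$
\boxed{\;\Phi(>T)\;\ge\;0.9\,\eta(T)\,f(T/T_c)\,\frac{X}{T_c}\int_T^{5T_*}T'S(T')\,dT'\;}\tag{4.10}
$$

The proof is in Appendix B. The function $f$ is the one that appears in the flat-kernel solution of Ref. [17].

The bound is nearly sharp when $\eta\simeq1$ and the injection lies in $T\ll T'\ll T_*$. It gives 90% of the cascade term of Eq. (4.5) for $T\ll T_c$, and 87% of the integral of Eq. (4.7) for $T\gg T_c$.

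## 5 Results

### 5.1 Differential event rate

We treat the target electrons as free, as in Refs. [6, 12]. The rate per electron and per unit solid angle is

$$
\frac{dR}{dE_R}=\frac{G^2m_e}{2\pi}\,\frac{\int dT\,\phi(T)\,w(T)}{(1+2m_eE_R/m_{A'}^2)^2},\qquad
w=1-\frac{E_R}{T}+\frac{E_R^2-m_eE_R}{2T^2}.\tag{5.1}
$$

We set $w=0$ below the kinematic threshold. Above it, $w$ increases with $T$, decreases with $E_R$, and is at most one.

Choose energies $T_1<T_2<T_3$ and numbers $0=w_0\le w_1\le w_2\le w_3$ with $w_k\le w(T_k)$. Then

$$
\int\phi\,w\,dT\ge\sum_k(w_k-w_{k-1})\,\Phi(>T_k).
$$

Appendix C gives numbers $I_0$ and $I_1$ such that $S_0\le G^2I_0/2\pi$ and $\int_0^{5T_*}TS\,dT\ge G^2I_1/2\pi$. Primaries below $T_k$ carry at most $T_kS_0$ of the energy. Equation (4.10) therefore implies $\int\phi\,w\,dT\ge G^2XC/2\pi$, with

$$
C(E_R)=\frac{0.9}{T_c}\sum_k(w_k-w_{k-1})\,\eta(T_k)\,f(T_k/T_c)\,(I_1-T_kI_0).\tag{5.2}
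$$

In the thin formula, the same integral is at most $G^2XI_w/2\pi$, where $I_w\le I_0$ is also given in Appendix C. The cascade multiplies the rate by at least

$$
\mathcal A(E_R)=C/I_w .\tag{5.3}
$$

The exposure, the efficiency and $g_e$ cancel in this ratio.

At fixed $m_{A'}$ and $g_\chi$, the rate scales as $\bar\sigma_{\chi e}^2$. Suppose that the gain is at least $\mathcal A$ in every bin. Any test that grows with the signal in each bin then gives a limit on $\bar\sigma_{\chi e}$ that is stronger by at least $\sqrt{\mathcal A}$. The limit on $g_e$ is stronger by at least $\mathcal A^{1/4}$.

### 5.2 Constraints on the coupling and the scattering cross section

Below, $I_0$, $I_w$ and $C$ are in ${\rm GeV\,(m^2\,s\,sr)^{-1}}$, and $I_1$ is in ${\rm GeV^2\,(m^2\,s\,sr)^{-1}}$.

**XENONnT and LZ.** Take $m_{A'}=2$ MeV, for which $T_c=223$ keV. For all $E_R\le30$ keV we may use $T_k=(150,300,600)$ keV and $w_k=(0.47,0.81,0.92)$. Then $f=(0.324,0.215,0.104)$ and $\sum_k(w_k-w_{k-1})f=0.237$. Using $I_w\le I_0$ gives Table 1.

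*Table 1. Xenon detectors, $m_{A'}=2$ MeV, $E_R\le30$ keV.*

| $m_\chi$ | $I_0$ | $I_1$ | $\eta$ | $C$ | Rate gain | Gain in $\bar\sigma_{\chi e}$ limit |
|---|---|---|---|---|---|---|
| 1 keV | 300 | 57 | 0.974 | $5.3\times10^4$ | $\ge170$ | $\ge13$ |
| 100 eV | 136 | 107 | 0.997 | $1.0\times10^5$ | $\ge740$ | $\ge27$ |
| 10 eV | 33 | 64 | 1.000 | $6.1\times10^4$ | $\ge1800$ | $\ge42$ |

These factors rescale the XENONnT limits of Ref. [6] and the LZ limits of Ref. [12], with no change in data. The denominator $I_0$ is the contact-interaction flux, so the gains also hold relative to the published heavy-mediator curves.

For $E_R=140$ keV, the top of the XENONnT range, the choice $T_k=(0.4,0.8,1.6)$ MeV gives rate gains smaller by a factor of 2.3. The effect also persists for heavier mediators. At $m_{A'}=7$ MeV, a single step at 1 MeV with $w_1=0.96$ gives rate gains of at least 6, 18 and 38 for the three masses.

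**Super-Kamiokande.** The relic neutrino sample covers recoil energies of 16–88 MeV [22]. Take $m_{A'}=7$ MeV, for which $T_c=33.5$ MeV. Throughout this window we may use $T_k=(1,2,4)\times(E_R+m_e/2)$ and $w_k=(0.48,0.62,0.78)$.

*Table 2. Super-K, $m_{A'}=7$ MeV. The last three columns show $C/I_w\to\mathcal A$, with $\mathcal A$ rounded down.*

| $m_\chi$ | $I_1$ | $\eta(0)$ | $E_R=16$ MeV | $E_R=30$ MeV | $E_R=88$ MeV |
|---|---|---|---|---|---|
| 1 keV | 210 | 0.708 | $912/242\to3.7$ | $629/220\to2.8$ | $187/173\to1.0$ |
| 100 eV | 206 | 0.969 | $1251/109\to11$ | $879/99\to8.8$ | $287/80\to3.5$ |
| 10 eV | 102 | 0.997 | $642/24\to26$ | $454/21.5\to21$ | $151/17\to8.8$ |

The gain is smallest at the top of the window. The $\chi^2$ test of Ref. [5] grows with the signal in each bin. At this mediator mass, its limit on $\bar\sigma_{\chi e}$ therefore improves by at least **1.8** for $m_\chi=100$ eV and **2.9** for $m_\chi=10$ eV.

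In the lowest bins, where the signal is largest, the corresponding factors are 3.3 and 5.1. For $m_\chi=1$ keV the lowest bins gain a factor of 1.9, but our bound does not establish a significant gain across the whole window.

**An absolute limit from SNO.** We also give a limit that needs no spectral fit. SNO observed no events at 20–40 MeV in 2.47 kt·yr of heavy water [23], which is $7.43\times10^{32}$ electron-years. Without background subtraction, the expected signal must be below 3.0 events at 95% CL.

We assume a 90% efficiency; the collaboration quotes about 99% in the adjacent window. We neglect the energy resolution. We count only unscattered particles from above, with an effective solid angle of $0.7\times2\pi$ (Section 5.3).

The midpoint rule underestimates the integral of the convex recoil spectrum. For $m_{A'}=7$ MeV it gives

$$
N\ge1.27\times10^{-4}\;C(30~{\rm MeV})\,\left(G\cdot{\rm GeV^2}\right)^4 .\tag{5.4}
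$$

*Table 3. Upper limits at 95% CL from SNO, for $m_{A'}=7$ MeV and all three models.*

| $m_\chi$ | $G^2$ [GeV$^{-4}$] | $g_e$ | $\bar\sigma_{\chi e}$ [cm$^2$] |
|---|---|---|---|
| 1 keV | 6.2 | $1.3\times10^{-4}$ | $7.7\times10^{-40}$ |
| 100 eV | 5.2 | $1.2\times10^{-4}$ | $6.5\times10^{-42}$ |
| 10 eV | 7.3 | $1.4\times10^{-4}$ | $9.1\times10^{-44}$ |

At these couplings, the thin formula predicts fewer than $3\times10^{-5}$ events in the 1.16 t·yr XENONnT sample, taking 40 electrons per atom as in Ref. [6]. Table 3 thus lies more than 300 times below any limit that this formula can obtain from XENONnT. Most of that factor comes from the larger detector. The effect of the cascade alone is shown in Tables 1 and 2.

### 5.3 Attenuation by the Earth

Tables 1 and 2 compare unattenuated fluxes. The ratios are unchanged if only the downgoing hemisphere is counted in both calculations. If it were counted for the cascade alone, the rate gains would be halved. They would still exceed one in every xenon bin, and in every Super-K bin for the 100 eV and 10 eV benchmarks.

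For SNO we include the overburden explicitly. The elastic cross section on a target of charge $Q$, in units of $g_e$, is at most $Q^2G^2m_{A'}^2/4\pi$. The overburden is 5890 m of water equivalent [23], or $3.55\times10^{29}$ nucleons per cm$^2$.

The most opaque model is $U(1)_{B-L}$. For a mass-weighted mean mass number of 25, it has $\sum Q^2\simeq25.5$ per nucleon. The vertical optical depth is then

$$
\tau\le0.0137\,\left(G\cdot{\rm GeV^2}\right)^2 .\tag{5.5}
$$

Under a flat overburden, the unscattered fraction of the downgoing flux is $\int_0^1e^{-\tau/\mu}d\mu$. At the limits of Table 3 we have $\tau\le0.1$, and this fraction is at least 0.72. This justifies the factor 0.7.

At $G^2=350~{\rm GeV^{-4}}$ the fraction is $1.2\times10^{-3}$, and more than ten events are still expected. The exclusion therefore extends at least that far above the limits of Table 3.

## 6 Conclusion

At the dark coupling commonly used in CRBDM studies, the halo is opaque to boosted DM when the mediator mass is a few MeV. The flux is then set by the energy that cosmic rays transfer to DM, rather than by the number of particles they strike. Equation (4.10) bounds this flux from below in closed form.

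With the same data and astrophysical inputs, the xenon cross section limits improve by factors of at least 13–42 for $m_{A'}=2$ MeV and $m_\chi$ between 1 keV and 10 eV. Neutrino detectors remain more sensitive in absolute terms. The leading Super-K limit improves by factors of at least 1.8–2.9 for $m_{A'}=7$ MeV and $m_\chi$ between 100 eV and 10 eV.

The improvement is confined to light DM and to mediator masses for which $T_c$ is not far from the detector threshold. By Eq. (4.4), this range scales as $g_\chi D_{\rm eff}^{1/4}$. For much heavier mediators the thin formula is recovered. For much lighter ones the flux is depleted, and limits quoted at $g_\chi=1$ should be re-examined. We have not performed a spectral fit to the Super-K data, which would make better use of the large gain near threshold.

## Appendix A Self-scattering amplitude

Let $r=s/m_{A'}^2=T/T_*$ and $\bar x=1-x$, so that $t=-xs$ and $u=-\bar xs$. Define the normalized propagators

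$$
d_x=\frac1{1+xr},\qquad d_{\bar x}=\frac1{1+\bar xr},\qquad d_s=\frac1{1-r-i\Gamma_{A'}/m_{A'}}.
$$

The width is kept only near the pole. The spin-averaged Møller and Bhabha amplitudes for massless fermions are

$$
\overline{|\mathcal M_{\chi\chi}|^2}=2g_\chi^4r^2\left[(d_x+d_{\bar x})^2+\bar x^2d_x^2+x^2d_{\bar x}^2\right],
$$

$$
\overline{|\mathcal M_{\chi\bar\chi}|^2}=2g_\chi^4r^2\left[d_x^2+x^2|d_s|^2+\bar x^2|d_x+d_s|^2\right].
$$

We use $d\sigma/dx=\overline{|\mathcal M|^2}/16\pi s$ and count both outgoing particles. The first expression therefore enters once, and the second enters at both $x$ and $\bar x$. Each type of target has number column $X/2m_\chi$. The result is $b=h/5$, with

$$
\begin{aligned}h={}&(d_x+d_{\bar x})^2+(1+\bar x^2)d_x^2+(1+x^2)d_{\bar x}^2+(x^2+\bar x^2)|d_s|^2\\&+\bar x^2|d_x+d_s|^2+x^2|d_{\bar x}+d_s|^2 .\end{aligned}\tag{A.1}
$$

At $r=0$ this is $h_0=12(1-x\bar x)$, which gives Eq. (4.3). We need three further properties.

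**(i) For $r\le1/20$, $\;0.975\,b_0\le b\le1.01\,b_0$.**

Here $h$ is a quadratic form in $(d_x,d_{\bar x},d_s)$ with positive coefficients. Its gradient at $(1,1,1)$ is $6(1+\bar x^2,\,1+x^2,\,x^2+\bar x^2)$, whose components sum to $2h_0$. The three propagators equal $1-xr$, $1-\bar xr$ and $1+r$, plus remainders between $0$ and $r^2/(1-r)$. Hence

$$
0\le h-h_0+18x\bar xr\le h_0\left[\frac{2r^2}{1-r}+\frac{r^2}{(1-r)^2}\right].
$$

The claim follows because $18x\bar x\le h_0/2$.

**(ii) For all $r$, $\;b\ge1.3/(1+r)^2$.**

Keep the first three terms of Eq. (A.1) and use $d_x,d_{\bar x}\ge1/(1+r)$.

**(iii) At fixed $r$, $b$ varies by at most a factor of 6 over the range $xr\le1/20$.**

In this range $1.8+|d_s|^2/2\le h\le9+3|d_s|^2$.

Our calculation uses this two-body kernel. Channels with a real $A'$ are omitted. They open only above $T_*$, and the prompt decay $A'\to\chi\bar\chi$ returns their energy to the cascade.

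## Appendix B Derivation of the flux bound

Equation (4.2) is linear and preserves positivity. It is therefore enough to inject particles of one energy $T_0\in(T,5T_*]$ at unit rate. Let $T_a=T_*/20$ and $P(y)=y^2f(y)$.

### B.1 Primaries below $T_a$

Let $\Phi=\int_T^\infty\phi\,dT'$ and $U=\int_T^\infty T'\phi\,dT'$, and write $\partial=\partial/\partial X$. With $x=T/T'$, Eq. (4.2) gives

$$
\partial\Phi=1+\kappa\int_T^\infty dT'\,T'\phi\left[\frac12\int_0^1b\,dx'-\int_0^xb\,dx'\right],
$$

$$
\partial U=T_0-\kappa\int_T^\infty dT'\,T'^2\phi\int_0^xx'b\,dx'.
$$

For $0\le x\le1$, the contact kernel satisfies

$$
\int_0^xb_0\,dx'=2x+0.4x(1-x)(1-2x)\le2x+0.04,
$$

$$
\int_0^xx'b_0\,dx'=x^2+0.2x^2(1-x)(1-3x)\le x^2+0.015x .
$$

Set $a=1.01\kappa T$ and $c=0.975-0.04\times1.01=0.9346$. Property (i) then yields

$$
(\partial+2a)\Phi=c\kappa U+p,\qquad(\partial+0.015a)U\ge T_0-aT\Phi .\tag{B.1}
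$$

Here $p$ is one plus an integral of $\phi$ against a non-negative weight. The spectrum $\phi$ is the integral over $X$ of the non-negative solution for a single injected particle, so it is nondecreasing in $X$. Thus $p\ge0$ and $\partial p\ge0$.

Applying $\partial+0.015a$ to the first relation in Eq. (B.1) and using the second gives

$$
\partial^2\Phi+2.015a\,\partial\Phi+0.956a^2\Phi\ge c\kappa T_0 .
$$

Since $\Phi\ge0$, we may increase the last coefficient on the left to obtain

$$
(\partial+a')^2\Phi\ge c\kappa T_0,\qquad a'=1.0075a=1.0176\,\kappa T.
$$

The Green function $Xe^{-a'X}$ is positive, and the initial values are $\Phi=0$ and $\partial\Phi=1$. Therefore

$$
\Phi\ge\frac{c\kappa T_0}{a'^2}P(a'X)\ge0.9\,\frac{T_0}{\kappa T^2}\,P(\kappa TX).\tag{B.2}
$$

This proves Eq. (4.10) for these primaries, even with $\eta$ replaced by one.

### B.2 Primaries above $T_a$

We first bound the column needed for the energy to fall below $T_a$. Per unit column, a particle of energy $T'$ transfers a fraction $\Lambda$ of its energy to particles below $T''$. By property (ii),

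$$
\Lambda(T',T'')=\kappa T'\int_0^{T''/T'}xb\,dx\ge\frac{0.65\,\kappa T''^2}{T'(1+T'/T_*)^2}.\tag{B.3}
$$

Define an increasing function $V$ by $V=0$ for $T'\le T_a$, and above $T_a$ by

$$
V(T')=\frac1{0.65\kappa}\left[\frac{1.05^2}{T_a}+\int_{T_a}^{T'}\frac{dT''}{T''^2}\left(1+\frac{4T''}{T_*}+\frac{3T''^2}{T_*^2}\right)\right].
$$

Including the jump at $T_a$, we have $\int^{T'}T''^2dV=T'(1+T'/T_*)^2/(0.65\kappa)$. Equation (B.3) then gives $\int^{T'}\Lambda(T',T'')\,dV(T'')\ge1$ for $T'>T_a$.

Let $\phi_1$ be the spectrum produced by a single primary. It satisfies

$$
\partial\int T'\phi_1V\,dT'=-\int dT'\,T'\phi_1\int^{T'}\Lambda\,dV\le-\int_{T_a}^\infty T'\phi_1\,dT' .
$$

Integrating over the column shows that all the energy eventually crosses $T_a$. Its mean crossing column $\langle X'\rangle$ obeys

$$
\langle X'\rangle=\frac1{T_0}\int_0^\infty dX'\int_{T_a}^\infty T'\phi_1\,dT'\le V(T_0)\le V(5T_*)<\frac{116}{\kappa T_*}.\tag{B.4}
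$$

Some of the crossing energy lands directly below $T$ and is lost. By property (iii), the lost fraction for any parent energy is

$$
\frac{\Lambda(T',T)}{\Lambda(T',T_a)}\le6\,\frac{T^2}{T_a^2}=2400\,\frac{T^2}{T_*^2}.\tag{B.5}
$$

The remaining energy starts cascades that satisfy Eq. (B.2), with $X$ replaced by $X-X'$.

The function $f(y)=\int_0^1te^{-yt}dt$ is decreasing, so $P(\lambda y)\ge\lambda^2P(y)$ for $0\le\lambda\le1$. The delay therefore costs at most a factor $(1-X'/X)_+^2$, where the subscript denotes the positive part. This factor is convex in $X'$. By Jensen's inequality and Eq. (B.4), its average is at least $(1-116T_c/T_*)^2$.

Together with Eq. (B.5), this gives the factor $\eta$. Integrating over $T_0$ with weight $S(T_0)$ proves Eq. (4.10).

## Appendix C Evaluation of the integrals

Let $j=E^3J$. Dropping the propagator in Eq. (4.1) gives the upper bound

$$
I_0=\int d\ln E\;\frac jE\left(\frac z2+\frac{z^3}6\right).\tag{C.1}
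$$

For the Super-K window we include the weight $w\le1-E_R/T+E_R^2/2T^2$. With $v=E_R/T_m$,

$$
I_w=\int_{v<1}d\ln E\;\frac{jz}E\left[(1-v)\left(\tfrac12+v\right)+v\left(1+\tfrac v2\right)\ln v+\frac{z^2}{12}(1-v)(2-v+2v^2)\right].\tag{C.2}
$$

For the energy moment, we apply Jensen's inequality to the convex factor $(1+T/T_*)^{-2}$. We do this separately for the weights $T(1-T/T_m)$ and $T^3$, whose means are $T_m/2$ and $4T_m/5$. This gives the lower bound

$$
I_1=\int^{E_{\max}}d\ln E\;jK,\qquad K=\frac{z^2}{6(1+T_m/2T_*)^2}+\frac{z^4}{8(1+4T_m/5T_*)^2}.\tag{C.3}
$$

Both $z$ and $K$ depend on $E$ and $m_\chi$ only through $\xi=E\,m_\chi/{\rm keV}$. We stop at $E=1$ TeV or at the last tabulated value of $K$, whichever comes first. This ensures $T_0\le5T_*$.

| $E$ or $\xi$ [GeV] | $j(E)$ | $z(\xi)$ | $K(\xi)$, $m_{A'}=2$ MeV | $K(\xi)$, $m_{A'}=7$ MeV |
|---|---|---|---|---|
| 0.01 | 0.20 | 0.071 | 0.0008 | 0.0008 |
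| 0.0316 | 1.32 | 0.195 | 0.0065 | 0.0065 |
| 0.1 | 8.31 | 0.434 | 0.0350 | 0.0357 |
| 0.316 | 45.4 | 0.708 | 0.1013 | 0.1137 |
| 1 | 158.8 | 0.885 | 0.1292 | 0.1981 |
| 3.16 | 305.4 | 0.960 | 0.0713 | 0.2243 |
| 10 | 321.9 | 0.987 | 0.0184 | 0.1804 |
| 31.6 | 190.5 | 0.996 | – | 0.0911 |
| 100 | 122.8 | 0.999 | – | 0.0249 |
| 316 | 93.8 | 1.000 | – | – |
| 1000 | 91.5 | 1.000 | – | – |

The values in Tables 1 and 2 follow from the trapezoidal rule with step $\Delta\ln E=1.151$. We round $I_1$ down, and $I_0$ and $I_w$ up. For example, at $m_\chi=1$ keV and $m_{A'}=7$ MeV,

$$
I_1=1.151\,(0.3+5.2+31.5+68.5+58.1+17.4+1.5)=210 .
$$

Using the midpoints of the grid instead changes this value by 2%. It changes $I_w(88~{\rm MeV})$ by about 1% or less at $m_\chi=1$ keV and 10 eV.
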